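\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\AR}{\forall\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
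\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{Topological Conditions for Global Identifiability under Partial Excitation and Measurement, and Their Exact Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies networks of scalar transfer functions with a known graph, in which some nodes are excited and some are measured. A network is globally identifiable if its input/output transfer matrix determines the transfer functions on the edges, whatever their admissible values. Van Waarde, Tesi and Camlibel characterized this property by a polynomial-time graph procedure when every node is excited. We determine how far such a characterization extends. First, we refine their theorem to individual edges. Second, we give necessary and sufficient graph conditions under partial excitation and partial measurement. These cover all networks whose unexcited nodes have at most one in-neighbour, and all networks with one unexcited and one unmeasured node. Finally, we prove that both thresholds are sharp. With $p$ unmeasured and $q$ unexcited nodes, global identifiability is decidable in polynomial time if $pq\le 1$, and is complete for the universal theory of the reals ($\AR$) for every fixed pair with $pq\ge 2$. For acyclic networks with one unexcited node, the problem is polynomial, coNP-complete or $\AR$-complete according as the in-degree of that node is bounded by one, two or three.
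\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{nterconnected} linear systems are commonly modelled by a directed graph whose nodes carry signals and whose edges carry transfer functions \cite{VdH,Weerts}. In an experiment, some nodes are excited and some are measured. Assuming that the graph is known, we ask whether the transfer matrix from the excitations to the measurements determines the transfer functions on the edges.

The question has two versions. \emph{Generic} identifiability asks for uniqueness for almost all choices of the transfer functions. \emph{Global} identifiability asks for uniqueness for all choices, including networks built from identical components. We are concerned with the global version.

If every node is excited, both versions have graph-theoretic answers. Hendrickx, Gevers and Bazanella \cite{HGB} characterized generic identifiability by vertex-disjoint paths. Van Waarde, Tesi and Camlibel \cite{WTC} characterized global identifiability by their \emph{graph simplification process}. The latter result has two restrictions. It treats all edges leaving a node together, and it needs an excitation at every node (or, by symmetry, a sensor at every node).

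Much subsequent work considers partial excitation together with partial measurement. There are necessary conditions, sufficient conditions, and exact conditions for special topologies \cite{BGH,Shi,Cheng1,Cheng2}. The generic and local versions are studied in \cite{LH1,LH2,Hansson}. To our knowledge, it has remained open whether global identifiability has an efficiently checkable characterization in this setting. We give such a characterization for large classes of networks, and we locate the point at which it ceases to exist, unless $\mathrm{P}=\mathrm{NP}$.

Our contributions are as follows.
\begin{enumerate}
\item We determine exactly which columns of a network transfer matrix can take part in a linear dependency (Theorem~\ref{thm:rank}). The main theorem of \cite{WTC} describes the case in which none can.
\item We give necessary and sufficient graph conditions for global identifiability of a single edge under partial excitation and measurement (Theorem~\ref{thm:graph}). Their hypotheses concern only the surroundings of that edge, and hold automatically under full excitation.
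\item We classify the complexity of global identifiability for every fixed number of unmeasured and unexcited nodes (Theorem~\ref{thm:dich}). One missing sensor and two missing excitations already make the problem as hard as deciding whether polynomial equations have no real solution. A second classification uses the in-degree of a single unexcited node (Theorem~\ref{thm:trich}).
\end{enumerate}

Sections~\ref{sec:pre} and~\ref{sec:problem} fix the notation and the problem, and Section~\ref{sec:alg} gives algebraic conditions. The graph conditions are proved in Sections~\ref{sec:prune} and~\ref{sec:graph}, and their limits in Section~\ref{sec:limits}. Section~\ref{sec:compare} relates the results to earlier work, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:pre}

\subsection{Graphs and matrices}
Throughout, $\cG=(\cV,\cE)$ is a directed graph on $n$ nodes without self-loops or repeated edges. The in-neighbours and out-neighbours of $u$ form the sets $\cN_u^-$ and $\cN_u^+$. For $\cK\subseteq\cV$ we write $\cN^+(\cK)=\bigcup_{v\in\cK}\cN_v^+$; this set may meet $\cK$. An edge \emph{leaves} $\cK$ if its tail lies in $\cK$. Paths are directed and may have length zero.

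The submatrix of $A$ with rows $\cW$ and columns $\cU$ is $A_{\cW,\cU}$. Ranks of rational matrices are taken over the field $\R(z)$. The support of a vector is the set of indices of its nonzero entries, and $\mathbf{1}_\cS$ is the indicator vector of $\cS$. We often use that finitely many nonzero real polynomials are simultaneously nonzero at some real point.

\subsection{Complexity classes}
The class $\ER$ consists of the problems that reduce in polynomial time to the real solvability of a system of polynomial equations and inequalities with integer coefficients. Their complements form the class $\AR$. One has $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$ \cite{Canny}. We use two known results.

\begin{proposition}\label{prop:known}
The following problems are $\ER$-complete.
\begin{enumerate}
\item Decide whether an integer polynomial of degree at most four has a real zero \cite{SS}.
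\item Decide whether a matroid of rank three, given by its independent sets, is representable over $\R$ \cite{KMM}.
\end{enumerate}
\end{proposition}

\section{Problem statement and motivation}\label{sec:problem}

A \emph{network} is a graph $\cG$ with a set $\cB\subseteq\cV$ of excited nodes and a set $\cC\subseteq\cV$ of measured nodes. We write
\[
\cX=\cV\setminus\cC,\qquad \cY=\cV\setminus\cB
\]
for the \emph{unmeasured} and the \emph{unexcited} nodes. The node signals satisfy
\[
w=G(z)w+r+\nu ,
\]
where the known excitation $r$ vanishes outside $\cB$, the signal $\nu$ is a disturbance, and $w_\cC$ is measured. As in \cite{WTC}, the matrix $G$ is \emph{admissible} if it has the following properties.
\begin{itemize}
\item[\textbf{P1.}] Its entries are proper real rational functions.
\item[\textbf{P2.}] $G_{uv}\ne0$ if and only if $(v,u)\in\cE$.
\item[\textbf{P3.}] All principal minors of $I-G(\infty)$ are nonzero.
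\end{itemize}
We call $G_{uv}$ the \emph{weight} of the edge $(v,u)$. By P3, all principal minors of $I-G(z)$ are nonzero rational functions. If $\cG$ is acyclic, P3 is automatic. We put $M=I-G$ and $T=M^{-1}$. For a second matrix $\bar G$ we use $\bar M$, $\bar T$ and $\Delta=G-\bar G$. An experiment reveals the transfer matrix $T_{\cC,\cB}$.

\begin{definition}
An edge $(v,u)$ is \emph{(globally) identifiable} if
\[
T_{\cC,\cB}=\bar T_{\cC,\cB}\ \Longrightarrow\ G_{uv}=\bar G_{uv}
\]
for all admissible $G,\bar G$. The network is \emph{identifiable} if all its edges are.
\end{definition}

The \emph{reversed} network has all edges reversed and $\cB$ and $\cC$ interchanged. Transposition shows that an edge is identifiable if and only if its reversal is identifiable in the reversed network.

Missing sensors and missing excitations cannot be analysed separately.

\begin{example}\label{ex:diamond}
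Take the edges $(1,2)$, $(1,3)$, $(2,4)$, $(3,4)$, with $\cX=\{2\}$ and $\cY=\{3\}$. The nonconstant entries of $T_{\cC,\cB}$ are $G_{31}$, $G_{42}$ and $G_{42}G_{21}+G_{43}G_{31}$. They determine neither $G_{21}$ nor $G_{43}$. Yet the network becomes identifiable if node $2$ is measured, and also if node $3$ is excited.
\end{example}

\begin{problem}\label{prob}
Find necessary and sufficient graph conditions for identifiability when $\cX$ and $\cY$ may both be nonempty, and determine when efficiently checkable conditions exist.
\end{problem}

\section{Algebraic conditions for identifiability}\label{sec:alg}

We first remove the variable $z$.

\begin{lemma}\label{lem:const}
An edge is identifiable if and only if the defining implication holds for all constant admissible $G,\bar G$.
\end{lemma}
\begin{proof}
Let $G(z),\bar G(z)$ violate the implication. Choose a real $z_0$ that is not a pole of any entry, and not a zero of any weight, of any principal minor of $M$ or $\bar M$, or of $\Delta_{uv}$. Then $G(z_0),\bar G(z_0)$ are admissible and violate the implication. The converse is trivial.
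\end{proof}

When discussing identifiability, we therefore work with real matrices. A small enough change in the weights of a real admissible matrix leaves it admissible.

\begin{definition}
The \emph{input clusters} are the weakly connected components of the graph on $\cV$ formed by the edges that enter unexcited nodes. The \emph{output clusters} are those of the graph formed by the edges that leave unmeasured nodes.
\end{definition}

Each kind of cluster partitions $\cV$. Under full excitation, the input clusters are single nodes. The next lemma splits the problem along clusters. It rests on the resolvent identity, whose linearized and decoupled forms are used in \cite{LH1,LH2}.

\begin{lemma}\label{lem:alg}
For real admissible $G,\bar G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $T_{\cC,\cB}=\bar T_{\cC,\cB}$.
\item[(ii)] For each input cluster $\cK$ and each $w\in\ker M_{\cY\cap\cK,\cK}$,
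\[
\bar T_{\cC,\cV}\,\Delta_{\cV,\cK}\,w=0 .
\]
\item[(iii)] For each input cluster $\cK$ and each output cluster $\cL$, there are matrices $P,Q$ with
\begin{equation}\label{eq:syl}
\Delta_{\cL,\cK}=Q\,M_{\cY\cap\cK,\cK}+\bar M_{\cL,\cX\cap\cL}\,P .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We have $T-\bar T=\bar T\Delta T$, as well as $\im T_{\cV,\cB}=\ker M_{\cY,\cV}$ and $\ker\bar T_{\cC,\cV}=\im\bar M_{\cV,\cX}$. Thus (i) says that $\Delta$ maps $\ker M_{\cY,\cV}$ into $\im\bar M_{\cV,\cX}$.

Each row of $M_{\cY,\cV}$ is supported in the input cluster of its index. So $\ker M_{\cY,\cV}$ is the direct sum of the spaces $\ker M_{\cY\cap\cK,\cK}$, which gives (i)$\Leftrightarrow$(ii). Likewise, $\im\bar M_{\cV,\cX}$ is the direct sum of the spaces $\im\bar M_{\cL,\cX\cap\cL}$. Finally, a matrix $F$ maps $\ker A$ into $\im B$ if and only if $F=QA+BP$ for some $P,Q$. Indeed, one can choose $P$ with $F=BP$ on $\ker A$, and then $F-BP$ factors through $A$. The converse is clear.
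\end{proof}

Note that (ii) and (iii) hold trivially for every block in which $\Delta$ vanishes.

\section{The pruning process}\label{sec:prune}

Fix $\cU,\cW\subseteq\cV$. In this section we ask where a signal injected at $\cU$ can be nonzero without being seen at $\cW$.

\begin{definition}
A set $\cS\subseteq\cV\setminus\cW$ is \emph{silent} if it has the following two properties.
\begin{itemize}
\item[\textbf{S1.}] Each node of $\cS$ is reachable from $\cS\cap\cU$ by a path within $\cS$.
\item[\textbf{S2.}] No node outside $\cS\cup\cU$ has exactly one in-neighbour in $\cS$.
\end{itemize}
\end{definition}

Property S2 is a directed form of the definition of a \emph{fort} in zero forcing \cite{BFH}; the link between forts and null vectors is known, see \cite{Cameron}. The following procedure recasts the graph simplification process of \cite{WTC} in terms of the nodes that survive it.

\medskip\noindent
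\fbox{\parbox{0.95\columnwidth}{\textbf{Pruning process.} Start with $\cS=\cV\setminus\cW$ and apply these operations as long as possible.
\begin{enumerate}
\item Delete from $\cS$ a node that is not reachable from $\cS\cap\cU$ within $\cS$.
\item If a node outside $\cS\cup\cU$ has exactly one in-neighbour in $\cS$, delete that in-neighbour from $\cS$.
\end{enumerate}}}
\medskip

\begin{lemma}\label{lem:prune}
The process ends in a silent set that contains every silent set. It can be run in time $O(n(n+|\cE|))$.
\end{lemma}
\begin{proof}
There are at most $n$ deletions, and each can be found in time $O(n+|\cE|)$. The final set is silent because no operation applies. Let $\cS'$ be a silent subset of the current set $\cS$. Operation~1 cannot delete a node of $\cS'$, by S1. If operation~2 did so, a node outside $\cS'\cup\cU$ would have exactly one in-neighbour in $\cS'$, contrary to S2.
\end{proof}

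We denote this largest silent set by $\cS(\cU,\cW)$. A node $u\in\cU$ is \emph{masked} for $(\cU,\cW)$ if $u$ or one of its in-neighbours belongs to $\cS(\cU,\cW)$.

\begin{example}\label{ex:mask}
Take the edges $(1,2)$, $(1,3)$, $(1,6)$, $(1,7)$, $(2,4)$, $(2,5)$, $(2,6)$, $(3,4)$, $(3,5)$. Let $\cU=\{2,3,6,7\}$ and $\cW=\{4,5,6,7\}$. The process deletes only node $1$, so $\cS(\cU,\cW)=\{2,3\}$. Nodes $2$, $3$ and $6$ are masked, and node $7$ is not. The derived vertex set of \cite{WTC} is $\cW$ itself, and does not distinguish node $6$ from node $7$.
\end{example}

\begin{theorem}\label{thm:rank}
Let $\cU^*$ be the set of masked nodes for $(\cU,\cW)$.
\begin{enumerate}
\item[(i)] For every admissible $G$, each rational vector $\beta$ with $T_{\cW,\cU}\beta=0$ is supported in $\cU^*$.
\item[(ii)] For some real admissible $G$, there is a real vector $\beta$ with $T_{\cW,\cU}\beta=0$ whose support is exactly $\cU^*$.
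\end{enumerate}
Hence, for $\cU'\subseteq\cU$, the equality
\begin{equation}\label{eq:rank}
\rank T_{\cW,\cU}=|\cU'|+\rank T_{\cW,\cU\setminus\cU'}
\end{equation}
holds for all admissible $G$ if and only if $\cU'\cap\cU^*=\emptyset$.
\end{theorem}
\begin{proof}
(i) Extend $\beta$ by zero, put $\xi=T\beta$, and let $\cS$ be the support of $\xi$. Then $\cS\cap\cW=\emptyset$ and
\begin{equation}\label{eq:node}
\beta_k=\xi_k-\sum_{l\in\cN_k^-\cap\cS}G_{kl}\xi_l\qquad(k\in\cV).
\end{equation}
For $k\notin\cS\cup\cU$, the sum vanishes and its terms are nonzero. This gives S2. Let $\cR$ be the set of nodes of $\cS$ that are not reachable from $\cS\cap\cU$ within $\cS$. No node of $\cR$ lies in $\cU$ or has an in-neighbour in $\cS\setminus\cR$. Hence $M_{\cR,\cR}\xi_\cR=0$, and P3 forces $\cR=\emptyset$. So $\cS$ is silent, and $\cS\subseteq\cS(\cU,\cW)$. By \eqref{eq:node}, $\beta_k\neq0$ implies that $k$ is masked.

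(ii) Let $\cS=\cS(\cU,\cW)$. For each node $k$, choose the weights of the edges from $\cS$ to $k$ as follows.
\begin{itemize}
\item If $k\in\cU$, they are positive with sum less than $1$.
\item If $k\in\cS\setminus\cU$, they are positive with sum $1$. There is at least one such edge, by S1.
\item If $k\notin\cS\cup\cU$, they are nonzero with sum $0$. This is possible by S2.
\end{itemize}
Give all other edges the weight $\eps$. The vector $\beta=M\mathbf{1}_\cS$ does not depend on $\eps$, and its support is $\cU^*$. Moreover, $T\beta=\mathbf{1}_\cS$ vanishes on $\cW$.

It remains to verify P3 for small $\eps\ne0$. By continuity, it suffices to do so at $\eps=0$. There the columns of $G$ outside $\cS$ vanish, so we need only show that $M_{\cR,\cR}$ is nonsingular for $\cR\subseteq\cS$. Suppose that $\eta=G_{\cR,\cR}\eta\neq0$, and let $|\eta_k|$ be maximal. Then
\[
|\eta_k|\le\sum_{l\in\cR}G_{kl}|\eta_l|\le|\eta_k|\sum_{l\in\cS}G_{kl}\le|\eta_k| .
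\]
Therefore $k\notin\cU$, and every in-neighbour $l\in\cS$ of $k$ lies in $\cR$ and has $|\eta_l|=|\eta_k|$. Following a path from $\cS\cap\cU$ to $k$ backwards gives a contradiction.

Finally, \eqref{eq:rank} says that every vector in $\ker T_{\cW,\cU}$ vanishes on $\cU'$.
\end{proof}

\section{Identifiability and pruning}\label{sec:graph}

We now turn to the first part of Problem~\ref{prob}. Two notions are needed.

An input cluster $\cK$ is a \emph{tree} if it contains an excited node and each of its unexcited nodes has exactly one in-neighbour. Such a cluster is connected by $|\cK\cap\cY|$ edges. It therefore has exactly one excited node, its \emph{root}, and these edges form a tree directed away from the root. A cluster consisting of one excited node is a tree. An output cluster is a tree if it is one in the reversed network.

For $\cK,\cL\subseteq\cV$, the \emph{non-adjacency graph} $\cH(\cK,\cL)$ is the undirected bipartite graph on disjoint copies of $\cK$ and $\cL$ in which $k\in\cK$ is joined to $l\in\cL$ if and only if $(k,l)\notin\cE$. In particular, the two copies of a node of $\cK\cap\cL$ are joined.

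\begin{theorem}\label{thm:graph}
Let $(v,u)\in\cE$. Let $\cK$ be the input cluster of $v$, and let $\cL$ be the output cluster of $u$.
\begin{enumerate}
\item[(a)] Suppose that $\cK$ is a tree. Then $(v,u)$ is identifiable if and only if $v$ is the only in-neighbour of $u$ in $\cK$ and $u$ is not masked for $(\cN^+(\cK),\cC)$.
\item[(b)] Suppose that $\cL$ is a tree. Then $(v,u)$ is identifiable if and only if $(u,v)$ satisfies the condition in (a) in the reversed network.
\item[(c)] Suppose that $|\cK\cap\cY|=|\cL\cap\cX|=1$. Then $(v,u)$ is identifiable if and only if $v\in\cK$ and $u\in\cL$ lie in the same component of $\cH(\cK,\cL)$.
\end{enumerate}
All three conditions can be checked in polynomial time.
\end{theorem}
\begin{proof}
(a) Put $\cU=\cN^+(\cK)$ and let $b$ be the root. For each $k\in\cU$, choose an in-neighbour $\pi(k)\in\cK$, with $\pi(u)=v$. The unexcited nodes of $\cU$ are precisely those of $\cK$, and for them $\pi$ gives the parent in the tree. For every admissible $G$, the space $\ker M_{\cY\cap\cK,\cK}$ is spanned by the vector $w$ given by
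\begin{equation}\label{eq:tree}
w_b=1,\qquad w_y=G_{y\pi(y)}w_{\pi(y)}\quad(y\in\cK\cap\cY).
\end{equation}
All entries of $w$ are nonzero.

Assume that the condition holds and that $T_{\cC,\cB}=\bar T_{\cC,\cB}$. The vector $\beta=\Delta_{\cV,\cK}w$ is supported in $\cU$, and $\bar T_{\cC,\cV}\beta=0$ by Lemma~\ref{lem:alg}. Theorem~\ref{thm:rank}(i) gives $0=\beta_u=\Delta_{uv}w_v$. Hence $\Delta_{uv}=0$.

Conversely, suppose first that $u$ has a second in-neighbour $v'\in\cK$. Then $u$ is excited. Take any real admissible $\bar G$, with corresponding vector $w$. Put $\Delta_{uv}=\eps/w_v$ and $\Delta_{uv'}=-\eps/w_{v'}$, and let $\Delta$ be zero elsewhere. For small $\eps\neq0$, the matrix $G=\bar G+\Delta$ is admissible and has the same vector $w$. Since $\Delta_{\cV,\cK}w=0$, Lemma~\ref{lem:alg} shows that the edge is not identifiable.

Next, suppose that $u$ is masked. Theorem~\ref{thm:rank}(ii) provides $\bar G$ and a vector $\beta$ supported in $\cU$, with $\bar T_{\cC,\cV}\beta=0$ and $\beta_u\ne0$. Define $w$ along the tree by
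\[
w_b=1,\qquad w_y=\bar G_{y\pi(y)}w_{\pi(y)}+\eps\beta_y .
\]
As $\eps\to0$, its entries have nonzero limits. Put $\Delta_{k\pi(k)}=\eps\beta_k/w_{\pi(k)}$ for $k\in\cU$, and let $\Delta$ be zero elsewhere. For small $\eps\ne0$, the matrix $G=\bar G+\Delta$ is admissible, $w$ satisfies \eqref{eq:tree}, and $\Delta_{\cV,\cK}w=\eps\beta$. By Lemma~\ref{lem:alg}, $T_{\cC,\cB}=\bar T_{\cC,\cB}$, although $\Delta_{uv}\neq0$.

(b) This is (a) for the reversed network.

(c) Let $\cK\cap\cY=\{y\}$ and $\cL\cap\cX=\{x\}$. Then $\cK=\{y\}\cup\cN_y^-$ and $\cL=\{x\}\cup\cN_x^+$. Hence $M_{yk}\ne0$ for all $k\in\cK$, and $\bar M_{lx}\ne0$ for all $l\in\cL$. With $\lambda_l=Q_l/\bar M_{lx}$ and $\mu_k=-P_k/M_{yk}$, equation \eqref{eq:syl} becomes
\begin{equation}\label{eq:star}
\Delta_{lk}=\bar M_{lx}M_{yk}(\lambda_l-\mu_k)\qquad(k\in\cK,\ l\in\cL).
\end{equation}
If $(k,l)\notin\cE$, then $\Delta_{lk}=0$, so $\lambda_l=\mu_k$. Thus $(\mu,\lambda)$ is constant on each component of $\cH(\cK,\cL)$. This proves sufficiency.

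Now suppose that $v$ and $u$ lie in different components. Let $(\mu,\lambda)$ equal $\eps$ on the component of $u$ and zero elsewhere. Take any real admissible $\bar G$, and for $k\in\cK$ put
\[
m_k=\begin{cases}\bar M_{yk}&\text{if }y\notin\cL,\\[1mm]
\dfrac{\bar M_{yk}}{1+\bar M_{yx}(\lambda_y-\mu_k)}&\text{if }y\in\cL.\end{cases}
\]
Define $\Delta_{lk}=\bar M_{lx}m_k(\lambda_l-\mu_k)$ on $\cL\times\cK$, and let $\Delta$ be zero elsewhere. This matrix is supported on edges and is of order $\eps$. So $G=\bar G+\Delta$ is admissible for small $\eps\neq0$. In both cases $M_{yk}=\bar M_{yk}-\Delta_{yk}=m_k$, and hence \eqref{eq:star} holds. By Lemma~\ref{lem:alg}, $T_{\cC,\cB}=\bar T_{\cC,\cB}$, although $\Delta_{uv}\ne0$.

The claim on the running time follows from Lemma~\ref{lem:prune}.
\end{proof}

\begin{example}
In Example~\ref{ex:mask}, take $\cB=\cV$ and $\cC=\cW$. By part (a), $(1,7)$ is the only identifiable edge leaving node $1$.

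In Example~\ref{ex:diamond}, the edges $(1,2)$ and $(3,4)$ have $\cK=\{1,3\}$ and $\cL=\{2,4\}$. The non-adjacency graph consists of the two pairs $\{1,4\}$ and $\{3,2\}$, so neither edge is identifiable. Now add two excited and measured nodes $5,6$ and the edges $(5,3)$, $(2,6)$. The clusters are no longer trees, but their non-adjacency graph is connected. By part (c), both edges become identifiable.
\end{example}

For entire networks we obtain the following two results. Neither restricts the number of unexcited or unmeasured nodes.

\begin{corollary}\label{cor:tree}
Suppose that each unexcited node has at most one in-neighbour. The network is identifiable if and only if every input cluster $\cK$ with $\cN^+(\cK)\ne\emptyset$ satisfies the following: it contains an excited node, no node has two in-neighbours in it, and $\cS(\cN^+(\cK),\cC)=\emptyset$.
\end{corollary}
\begin{proof}
If $\cK\subseteq\cY$, then $\ker M_{\cK,\cK}=0$ by P3. By Lemma~\ref{lem:alg}, no edge leaving $\cK$ is identifiable. Otherwise, connectedness requires at least $|\cK|-1\ge|\cK\cap\cY|$ edges entering $\cK\cap\cY$, so $\cK$ is a tree. Apply Theorem~\ref{thm:graph}(a), noting that a nonempty silent set contains a masked node, by S1.
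\end{proof}

\begin{corollary}\label{cor:star}
Suppose that no two unexcited nodes are adjacent or share an in-neighbour, and that no two unmeasured nodes are adjacent or share an out-neighbour. Then Theorem~\ref{thm:graph} decides the identifiability of every edge.
\end{corollary}
\begin{proof}
An input cluster is either a single excited node or has exactly one unexcited node. The analogous statement holds for output clusters.
\end{proof}

\section{The limits of topological conditions}\label{sec:limits}

One would like to remove the hypotheses of Theorem~\ref{thm:graph} altogether. In this section we show that relaxing them by a single node or a single edge already makes the problem intractable.

\subsection{The numbers of unmeasured and unexcited nodes}

\begin{theorem}\label{thm:dich}
Fix integers $p,q\ge0$, and consider all networks with $p$ unmeasured and $q$ unexcited nodes.
\begin{enumerate}
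\item[(i)] If $pq\le1$, then Theorem~\ref{thm:graph} decides the identifiability of every edge in polynomial time.
\item[(ii)] If $pq\ge2$, then deciding identifiability of the network is $\AR$-complete. It is $\AR$-hard already for acyclic graphs with no path of length three.
\end{enumerate}
\end{theorem}

For $pq\ge2$ there is thus no polynomial-time criterion unless $\mathrm{P}=\mathrm{NP}$. Moreover, unless $\mathrm{NP}=\ER$, failure of identifiability does not always have a short, efficiently verifiable witness, such as a silent set.

The proof uses three lemmas. The first gives the upper bound. It needs an argument because P3 consists of exponentially many conditions.

\begin{lemma}\label{lem:upper}
Deciding identifiability lies in $\AR$ for networks with $|\cX|$ and $|\cY|$ bounded by a constant, and also for acyclic networks.
\end{lemma}
\begin{proof}
Isolated nodes can be discarded. If another node lies in $\cX\cap\cY$, multiply its incoming weights by $2$ and its outgoing weights by $1/2$. This preserves $T_{\cC,\cB}$ and all principal minors, so the network is not identifiable (compare \cite{BGH}). Assume therefore that $\cX\cap\cY=\emptyset$.

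We claim that the network fails to be identifiable if and only if there are real matrices $G\neq\bar G$ such that
\begin{itemize}
\item both satisfy P2;
\item statement (iii) of Lemma~\ref{lem:alg} holds;
\item the principal minors of $M$ and $\bar M$ indexed by subsets of $\cX$, or by subsets of $\cY$, are nonzero.
\end{itemize}
In both cases of the lemma this is an existential formula of polynomial size, since the last requirement is vacuous for acyclic graphs. Necessity is clear.

For sufficiency, let $\Gamma$ have indeterminate entries on the edges $(v,u)$ with $v\notin\cX$ and $u\notin\cY$, and zeros elsewhere. Adding $\Gamma$ to both $G$ and $\bar G$ changes none of $\Delta$, $M_{\cY,\cV}$ and $\bar M_{\cV,\cX}$. It thus preserves \eqref{eq:syl}. For the value of $\Gamma$ that cancels the corresponding weights of $G$, the matrix $M-\Gamma$ is block lower triangular in the order $\cX$, $\cB\cap\cC$, $\cY$. Its diagonal blocks are $M_{\cX,\cX}$, $I$ and $M_{\cY,\cY}$. Hence every principal minor of $M-\Gamma$ is a nonzero polynomial in $\Gamma$. The same holds for $\bar M-\Gamma$, and for all weights of $G+\Gamma$ and $\bar G+\Gamma$. Some real $\Gamma$ therefore makes both matrices admissible, and Lemma~\ref{lem:alg} applies.
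\end{proof}

The second lemma is a routine normal form.

\begin{lemma}\label{lem:arith}
It is $\ER$-hard to decide whether a finite system of equations of the forms $t_i+t_j=t_k$ and $t_it_j=t_k$ has a solution in nonzero real numbers.
\end{lemma}
\begin{proof}
Let $f$ be as in Proposition~\ref{prop:known}. Replace each variable by $a^2-b^2$, with new nonzero variables $a,b$. Every real number has this form. Write the result as $f_+-f_-$, where $f_\pm$ are polynomials in the squares of the new variables, with nonnegative integer coefficients and positive constant terms.

Both polynomials can be evaluated from these squares and the constant $1$ by polynomially many additions and multiplications, using binary expansions of the coefficients. All intermediate values are positive. Introduce a variable and an equation for each square and each step. Express the constant $1$ by $t\,t=t$, and add the equation $1\cdot f_+=f_-$.
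\end{proof}

The third lemma translates plane geometry into networks. A \emph{line system} consists of a finite set $\cJ$ with a distinguished element $o$, and finitely many constraints. Each constraint $c$ has a nonempty set $\cJ_c\subseteq\cJ$ and one of three types. A \emph{realization} assigns to each $j\in\cJ$ a line $\ell_j(s)=\alpha_j+\beta_js$, with $\ell_o=0$. For each constraint $c$, the lines indexed by $\cJ_c$ must have
\begin{itemize}
\item the same intercept, if $c$ has type $0$;
\item the same slope, if $c$ has type $\infty$;
\item the same value at some real $s_c\neq0$, if $c$ has type $*$.
\end{itemize}
A realization is \emph{trivial} if all its lines are zero.

\begin{lemma}\label{lem:lines}
From a line system one can construct, in polynomial time, an acyclic network with $|\cX|=1$, $|\cY|=2$ and no path of length three, which is identifiable if and only if every realization is trivial.
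\end{lemma}
\begin{proof}
The nodes are the constraints, the elements of $\cJ$, and three nodes $x,y_1,y_2$. Put $\cX=\{x\}$ and $\cY=\{y_1,y_2\}$. The edges are
\begin{itemize}
\item $(c,x)$ and $(x,j)$, for all $c$ and $j$;
\item $(y_1,j)$ and $(y_2,j)$, for $j\neq o$;
\item $(c,y_1)$, if $c$ has type $0$ or $*$;
\item $(c,y_2)$, if $c$ has type $\infty$ or $*$;
\item $(c,j)$, if $j\notin\cJ_c$.
\end{itemize}
The entries of $T_{\cC,\cB}$ that depend on $G$ are $G_{y_1c}$, $G_{y_2c}$, $G_{jx}$ and
\[
T_{jc}=G_{jc}+G_{jy_1}G_{y_1c}+G_{jy_2}G_{y_2c}+G_{jx}G_{xc}.
\]
Hence $T_{\cC,\cB}=\bar T_{\cC,\cB}$ if and only if $\Delta_{y_1c}=\Delta_{y_2c}=\Delta_{jx}=0$ and
\begin{equation}\label{eq:lines}
\Delta_{jc}+\Delta_{jy_1}G_{y_1c}+\Delta_{jy_2}G_{y_2c}+G_{jx}\Delta_{xc}=0
\end{equation}
for all $j$ and $c$.

Given such a pair, put $\alpha_j=\Delta_{jy_1}/G_{jx}$ and $\beta_j=\Delta_{jy_2}/G_{jx}$. Then $\ell_o=0$, and for $j\in\cJ_c$ equation \eqref{eq:lines} reads
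\begin{equation}\label{eq:common}
\alpha_jG_{y_1c}+\beta_jG_{y_2c}=-\Delta_{xc}.
\end{equation}
The right-hand side does not depend on $j$. So we have a realization, with $s_c=G_{y_2c}/G_{y_1c}$ for type $*$. If it is trivial, then \eqref{eq:common} and \eqref{eq:lines} give $\Delta=0$.

Conversely, take a nontrivial realization. Put $\bar G_{y_2c}=s_c$ for constraints of type $*$, and give all other edges weight $1$. Put $\Delta_{y_1c}=\Delta_{y_2c}=\Delta_{jx}=0$, $\Delta_{jy_1}=\eps\alpha_j$ and $\Delta_{jy_2}=\eps\beta_j$. The left-hand side of \eqref{eq:common} is then the same for all $j\in\cJ_c$, and we use it to define $\Delta_{xc}$. For $j\notin\cJ_c$, define $\Delta_{jc}$ by \eqref{eq:lines}. For small $\eps\neq0$, the matrix $G=\bar G+\Delta$ is admissible, differs from $\bar G$, and satisfies $T_{\cC,\cB}=\bar T_{\cC,\cB}$.
\end{proof}

Encoding arithmetic by incidences goes back to von Staudt and underlies the universality theorems in \cite{Mnev,Shor}. The difficulty here is that a line system cannot require two points or two lines to be distinct. The construction below makes every line proportional to one scalar, so that only the trivial realization can fail to encode the arithmetic.

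\begin{proof}[Proof of Theorem~\ref{thm:dich}]
(i) If $q=0$ or $p=0$, part (a) or part (b) of Theorem~\ref{thm:graph} applies to every edge. If $p=q=1$, apply Corollary~\ref{cor:star}.

(ii) Membership follows from Lemma~\ref{lem:upper}. For hardness, first let $(p,q)=(1,2)$. Let $\Phi$ be a system as in Lemma~\ref{lem:arith}, in variables $t_1,\dots,t_N$. We use the lines $o$, $a_k$, $h_k$, $m_{kj}$ and $g_{kj}$, where $0\le j,k\le N$. Impose the constraints
\[
\begin{array}{ll}
\{a_0,\dots,a_N\},\ \ \{o,h_0,\dots,h_N\}&\text{of type }\infty,\\
\{o,a_j,m_{0j},\dots,m_{Nj}\}&\text{of type }*,\\
\{a_k,h_k,m_{k0},\dots,m_{kN}\}&\text{of type }0,\\
\{o,g_{kj}\}&\text{of type }0,\\
\{g_{kj},m_{kj}\}&\text{of type }\infty,
\end{array}
\]
for all $j$ and $k$. Let $\sigma$ be the common slope of the lines $a_k$. Let $\theta_j\neq0$ be an abscissa for the $j$th constraint of type $*$. Identifying each index with its line, we see that these constraints say precisely that
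\begin{align*}
a_k(s)&=\sigma(s-\theta_k),& h_k(s)&=-\sigma\theta_k,\\
m_{kj}(s)&=\sigma\frac{\theta_k}{\theta_j}(s-\theta_j),& g_{kj}(s)&=\sigma\frac{\theta_k}{\theta_j}\,s .
\end{align*}
In particular, a realization is nontrivial if and only if $\sigma\neq0$. Assume this, and put $t_k=\theta_k/\theta_0$.

For each equation $t_it_j=t_k$ of $\Phi$, add the constraint $\{m_{kj},m_{i0}\}$ of type $\infty$. It holds if and only if $\theta_k/\theta_j=\theta_i/\theta_0$, that is, $t_it_j=t_k$.

For each equation $t_i+t_j=t_k$, add the constraint $\{g_{kj},h_k,a_i\}$ of type $*$. The lines $g_{kj}$ and $h_k$ meet only at $s=-\theta_j$, which is nonzero. There $a_i$ has the value $-\sigma(\theta_i+\theta_j)$. So the constraint holds if and only if $t_i+t_j=t_k$.

Thus a nontrivial realization gives a solution of $\Phi$ in nonzero reals. Conversely, such a solution gives a nontrivial realization with $\sigma=\theta_0=1$ and $\theta_k=t_k$. Lemmas~\ref{lem:arith} and~\ref{lem:lines} now prove $\AR$-hardness.

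To increase $p$ by one, add a separate edge whose tail is excited but unmeasured and whose head is excited and measured. Its weight is an entry of $T_{\cC,\cB}$, and the other edges are unaffected. The reversed construction increases $q$. This covers $p\ge1$, $q\ge2$, and reversal covers the remaining pairs.
\end{proof}

\begin{remark}
The hardness does not come from allowing static weights. In an acyclic graph, let $h(u)$ be the length of a longest path ending in $u$. Conjugating $G$ and $\bar G$ by $\operatorname{diag}(z^{-h(u)})$ turns a real counterexample into one whose weights are stable and strictly proper.
\end{remark}

\begin{remark}
There is also an obstruction that needs no complexity assumption. All counterexamples in Theorem~\ref{thm:graph} can be chosen with rational entries. In contrast, apply the construction to $t_1t_1=t_1$, $t_1+t_1=t_2$, $t_3t_3=t_2$. The resulting network is not identifiable. Nevertheless, any two admissible matrices with rational coefficients are distinguished by $T_{\cC,\cB}$, because the same calculation applies over $\mathbb{Q}(z)$, which contains no square root of $2$.
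\end{remark}

\subsection{A single unexcited node}

If the number of unmeasured nodes is unrestricted, one unexcited node is enough for hardness. The next result shows that the bound on the in-degree in Corollary~\ref{cor:tree} is sharp. It is proved in Appendix~\ref{app:trich}.

\begin{theorem}\label{thm:trich}
Fix $d\geq1$, and consider acyclic networks with exactly one unexcited node, which has at most $d$ in-neighbours. Deciding identifiability is
\begin{enumerate}
\item[(i)] in $\mathrm{P}$, if $d=1$;
\item[(ii)] $\mathrm{coNP}$-complete, if $d=2$;
\item[(iii)] $\AR$-complete, if $d\ge3$.
\end{enumerate}
\end{theorem}

The upper bounds in (ii) and (iii) do not extend to all graphs unless $\mathrm{NP}\subseteq\AR$. This follows from our last result, proved in Appendix~\ref{app:cyc}.

\begin{proposition}\label{prop:cyc}
If cycles are allowed, deciding identifiability is also $\mathrm{NP}$-hard, already for one unexcited node with two in-neighbours.
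\end{proposition}

\section{Comparison to earlier results}\label{sec:compare}

The main theorem of \cite{WTC} characterizes \eqref{eq:rank} in the case $\cU'=\cU$. Comparison with Theorem~\ref{thm:rank} shows that its condition, namely that $\cU$ lies in the derived vertex set of $\cW$, is equivalent to $\cS(\cU,\cW)=\emptyset$. The identifiability theorems of \cite{WTC} are then the case $\cB=\cV$ of Theorem~\ref{thm:graph}(a) and Corollary~\ref{cor:tree}. Even under full excitation, Theorem~\ref{thm:graph} says more, since it decides each edge separately. Rank conditions for a single edge are given in \cite{WeertsSingle}, and exact graph conditions for its generic identifiability in \cite{HGB}.

For partial excitation and measurement, the closest work is that of Shi, Cheng and Van den Hof \cite{Shi}. They give necessary conditions and, separately, sufficient conditions for a single edge. Their global rank test uses unique sets of vertex-disjoint paths, a requirement shown in \cite{WTC} not to be necessary. Their model sets also allow known edges and excitation by noise, which we do not treat. Trees and loops are studied in \cite{BGH}, and an exact condition for circular networks is given in \cite{Cheng1}. A directed cycle, with any $\cB$ and $\cC$, is covered by Corollary~\ref{cor:tree}. For acyclic networks, \cite{Cheng2} gives necessary conditions and sufficient conditions. By Theorem~\ref{thm:dich}, no polynomial-time test can close that gap for global identifiability unless $\mathrm{P}=\mathrm{NP}$.

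The results of \cite{LH1,LH2,Hansson} concern generic properties. There the word ``global'' refers to uniqueness among all competitors of a generic matrix. The hardness in Theorem~\ref{thm:dich} lies entirely in the exceptional matrices. Indeed, the systems from Lemma~\ref{lem:arith} contain an equation $t_kt_k=t_k$. So $G$ can have a competitor only if $\theta_k=\theta_0$, which is a nontrivial equation in four of its weights.

\section{Conclusions}\label{sec:concl}

We have extended the graph-theoretic characterization of global identifiability to single edges and to networks with both missing sensors and missing excitations. We have also shown where such extensions must stop. In terms of the numbers $p$ and $q$ of missing sensors and excitations, the classification is complete: the problem has a polynomial-time graph criterion for $pq\le1$ and is $\AR$-complete for every fixed pair with $pq\ge2$.

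One question is not settled here. If cycles are allowed and the numbers $p$ and $q$ are not both bounded, the problem is $\AR$-hard and NP-hard, but we have not identified a class for which it is complete.

\appendix

\subsection{Proof of Theorem~\ref{thm:trich}}\label{app:trich}

Let $\cY=\{y\}$. Write $v_0=y$, and let $v_1,\dots,v_d$ be its in-neighbours. These nodes form an input cluster $\cK$. All other input clusters are single excited nodes, so Theorem~\ref{thm:graph}(a) decides the edges that do not leave $\cK$.

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and put $e_0=-(e_1+\dots+e_d)$. Any $d$ of the vectors $e_0,\dots,e_d$ are independent. For each node $u$, let $D_u$ be the span of the $e_i$ with $(v_i,u)\in\cE$. A \emph{labelling} is a family of vectors $\xi_u\in\R^d$, not all zero but zero for $u\in\cC$, such that some real admissible $\bar G$ satisfies
\begin{equation}\label{eq:label}
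\xi_u-\sum_{l\in\cN_u^-}\bar G_{ul}\xi_l\in D_u\qquad(u\in\cV).
\end{equation}
The following lemma does not assume acyclicity.

\begin{lemma}\label{lem:label}
Let $d\geq1$. Some edge leaving $\cK$ is not identifiable if and only if a labelling exists or some node has all of $v_0,\dots,v_d$ as in-neighbours.
\end{lemma}
\begin{proof}
We first show that some edge leaving $\cK$ is not identifiable if and only if there are a real admissible $\bar G$ and vectors $\delta_0,\dots,\delta_d\in\R^n$, not all zero, with $\delta_i$ supported in $\cN_{v_i}^+$ and
\begin{equation}\label{eq:delta}
\bar T_{\cC,\cV}(\delta_i-\delta_0)=0\qquad(i=1,\dots,d).
\end{equation}
The kernel of $M_{y,\cK}$ is spanned by the vectors $\mathbf{1}_{\{v_i\}}+G_{yv_i}\mathbf{1}_{\{y\}}$ with $i\ge1$. So Lemma~\ref{lem:alg}(ii) for $\cK$ is \eqref{eq:delta} with $\delta_0=-\Delta_{\cV,y}$ and $\delta_i=\Delta_{\cV,v_i}/G_{yv_i}$. This proves one direction.

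Conversely, given \eqref{eq:delta}, put $\gamma_i=\bar G_{yv_i}/(1-\eps(\delta_i)_y)$. Let $\Delta_{\cV,y}=-\eps\delta_0$ and $\Delta_{\cV,v_i}=\eps\gamma_i\delta_i$, and let the other columns be zero. For small $\eps\ne0$, the matrix $G=\bar G+\Delta$ is admissible and $G_{yv_i}=\gamma_i$. Hence Lemma~\ref{lem:alg}(ii) holds, with $\Delta_{\cV,\cK}\ne0$.

Now put $F=\sum_{i=0}^d\delta_ie_i^\top$. The columns of $F$ are the vectors $\delta_i-\delta_0$, and its rows range independently over the spaces $D_u$. We can have $F=0$ with some $\delta_i\ne0$ precisely when a node has all of $v_0,\dots,v_d$ as in-neighbours. For $F\neq0$, condition \eqref{eq:delta} says that the rows of $\bar TF$ form a labelling. Every labelling arises in this way.
\end{proof}

Call a finite family of vectors \emph{balanced} if it satisfies a linear relation with all coefficients nonzero. Equivalently, each member lies in the span of the others; to see this, take a generic combination of the corresponding relations. In an acyclic graph, a matrix $\bar G$ satisfying \eqref{eq:label} exists if and only if, for each $u$, the labels of $u$ and its in-neighbours are balanced modulo $D_u$.

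\begin{proof}[Proof of Theorem~\ref{thm:trich}]
\emph{Upper bounds.} Corollary~\ref{cor:tree} gives (i), and Lemma~\ref{lem:upper} gives membership in (iii). For $d=2$, the balance conditions depend only on which of the vectors $\xi_u,e_0,e_1,e_2$ are zero and which are parallel. If a labelling exists, there is therefore one with integer entries of size $O(n)$. It can be verified in polynomial time, so Lemma~\ref{lem:label} gives membership in coNP.

\emph{The hard networks.} Start with $y,v_1,\dots,v_d$ and the edges $(v_i,y)$. Add a set $\cX$ of unmeasured nodes. Such a node has \emph{type $i$} if its only in-neighbour is $v_i$, and is \emph{free} if its in-neighbours are $v_1,\dots,v_d$. A \emph{test} on a subset of $\cX$ is a new sink whose in-neighbours are the nodes of that subset. All nodes except $y$ are excited, and all nodes outside $\cX$ are measured.

The edges leaving $\cX$ are identifiable by Theorem~\ref{thm:graph}(a), since their heads are measured. By Lemma~\ref{lem:label}, the network fails to be identifiable if and only if $\cX$ has labels, not all zero, such that nodes of type $i$ have labels in $\R e_i$ and every test is balanced.

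We always include nodes $f_0,\dots,f_d$ of types $0,\dots,d$, and the test $\{f_0,\dots,f_d\}$. Their labels are then all zero or all nonzero.

\emph{Hardness for $d=2$.} Take an instance of 3SAT. Add a node $f_0'$ of type $0$ and the test $\{f_0,f_0'\}$. For each variable $k$, add free nodes $r_k,r_k'$, a node $a_k$ of type $1$ for the positive literal, and a node $b_k$ of type $2$ for the negative literal. Add the tests
\[
\{r_k,f_0,f_1,f_2\},\ \ \{r_k,r_k'\},\ \ \{a_k,r_k,r_k'\},\ \ \{b_k,r_k,r_k'\}.
\]
For each clause, add a test on its literal nodes together with $f_0,f_0',f_1$.

If the $f_i$ have zero labels, these tests force all labels to be zero. So in a labelling their labels are nonzero. The labels of $a_k$ and $b_k$ are multiples of that of $r_k$, so at most one of them is nonzero. Since $e_1\notin\R e_0$, each clause has a literal with a nonzero label. Making those literals true satisfies the formula.

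Conversely, take a satisfying assignment. Label $f_i$ by $e_i$ and $f_0'$ by $e_0$. If variable $k$ is true, label $a_k,r_k,r_k'$ by $e_1$ and $b_k$ by $0$. Otherwise, label $b_k,r_k,r_k'$ by $e_2$ and $a_k$ by $0$. All tests are then balanced. Thus the network is identifiable if and only if the formula is unsatisfiable.

\emph{Hardness for $d=3$.} Take a matroid of rank three. Deleting loops and repeated parallel elements does not affect representability, so assume that it is simple. Add a free node for each element. Add the following tests:
\begin{itemize}
\item $\{a,f_1,f_2,f_3\}$ for each element $a$;
\item $\{a,b,c\}$ for each dependent triple;
\item $\{a,b,c,f_i\}$ for each basis $\{a,b,c\}$ and $i=1,2,3$.
\end{itemize}
Again, the $f_i$ have nonzero labels in any labelling. The labels of each basis then span $\R^3$, and those of each dependent triple are dependent. So the labels represent the matroid.

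Conversely, take a representation and apply a generic invertible matrix to it. Then no representing vector has a zero coordinate, and no plane spanned by two of them contains $e_1$, $e_2$ or $e_3$. Label $f_i$ by $e_i$. Each test is now a minimal dependent family, and hence balanced. Proposition~\ref{prop:known} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cyc}}\label{app:cyc}

\begin{proof}
We reduce from exact cover \cite{Karp}: given subsets $A_1,\dots,A_m$ of $\{1,\dots,N\}$, decide whether some of them form a partition. We use the terminology of Appendix~\ref{app:trich}, with $d=2$.

Start with $f_0,f_1,f_2$ and their test. Add free nodes $r_1,\dots,r_N$ with tests $\{r_j,f_1,f_2\}$. A \emph{copy} of one of these nodes $g$ is a new unmeasured node $u$ with the test $\{u,g\}$. For $i=1,2$, an \emph{$i$-step} from $l$ to a copy $u$ means that the in-neighbours of $u$ are $l$ and $v_{3-i}$. A \emph{$j$-link} starts at a copy of $f_0$, takes a $2$-step to a new copy of $r_j$, and then a $1$-step to a new copy of $f_0$. An \emph{inverse $j$-link} interchanges the two kinds of step.

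Take copies $h_0,\dots,h_m$ of $f_0$. For $k\geq1$, the in-neighbours of $h_k$ are a copy $a_k$ of $f_1$ and a copy $b_k$ of $f_2$. Join $h_{k-1}$ to $a_k$ by a $1$-step. Join $h_{k-1}$ to $b_k$ by consecutive $j$-links, one for each $j\in A_k$, followed by a $2$-step. Finally, join $h_m$ to $h_0$ by consecutive inverse $j$-links for $j=1,\dots,N$, the last of which ends at $h_0$.

The edges leaving any unmeasured node $x$ are identifiable. To see this, let $\cS$ be silent for $(\cN_x^+,\cC)$. If $x$ is not a copy, then $\cN_x^+\subseteq\cC$, so $\cS=\emptyset$ by S1. If $x$ is a copy, then S1 excludes all $f_i$ and $r_j$ from $\cS$. Next, S2 excludes each copy other than $x$, by its test. Then S1 excludes $x$. So Theorem~\ref{thm:graph}(a) applies.

It remains to decide whether a labelling exists. In any labelling the $f_i$ have nonzero labels, since otherwise all labels vanish. Rescaling the labels conjugates $\bar G$ by a diagonal matrix, which preserves admissibility. We may thus assume that $f_0$, $f_1$, $f_2$, $r_j$ and their copies have the labels $(1,1)$, $(1,0)$, $(0,1)$, $(1,s_j)$, respectively, with $s_j\ne0$. These labels balance all tests for any nonzero $s_j$.

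By \eqref{eq:label}, the weight of an $i$-step is the ratio of the $i$th coordinates of its two labels. The edges entering $h_1,\dots,h_m$ have weight $1$. Hence the two paths from $h_{k-1}$ to $h_k$ have weight products $1$ and $\pi_k=\prod_{j\in A_k}s_j$. The return path has weight product $1/(s_1\cdots s_N)$. Every cycle passes through $h_0$, so a principal minor of $\bar M$ equals $1$ minus the sum of the weight products of the cycles in its index set. The principal minors are therefore $1$ and the numbers
\[
1-\frac{\gamma_1\cdots\gamma_m}{s_1\cdots s_N},\qquad\gamma_k\in\{1,\ \pi_k,\ 1+\pi_k\}.
\]
If some $\gamma_k$ is chosen as $1+\pi_k$, this expression is nonzero at $s_1=\dots=s_N=1$. Otherwise, it vanishes identically if and only if the sets for which $\pi_k$ is chosen form a partition. So P3 can be satisfied if and only if there is no exact cover. By Lemma~\ref{lem:label}, the network is identifiable if and only if an exact cover exists.
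\end{proof}

\end{document}
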